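\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1.18in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Persuasion with Verifiable Information:\\ A Shorter Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Titova and Zhang (2025) characterize the deterministic equilibrium outcomes of a
disclosure game with finitely many actions, and they determine when a commitment
outcome arises in equilibrium. This paper gives short, direct proofs of both
results. One bound on the receiver's action rules out every deviation by the
sender, and one inequality between expectations replaces the analysis of mixed
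strategies. That inequality also bounds the value of commitment from below. With a
continuum of states, the original sufficiency claims can fail on a null set. I
prove them exactly whenever they are true, and up to a null set in all cases.
\end{abstract}

\section{Introduction}

A seller who holds test reports, or a litigant who holds documents, can choose what
to show but cannot lie. \citet[henceforth TZ]{TZ} ask what such a sender (he) can
achieve. In their game he knows the state and names a set that contains it. A
receiver (she) then picks one of finitely many actions, which the sender ranks in
the same way in every state.

TZ prove two main theorems. The first says that equilibrium outcomes are obedient
for the receiver and incentive-compatible (IC) for the sender, meaning that he
cannot be sure of doing better by revealing the state. It adds that these
conditions are sufficient for deterministic outcomes. The second concerns outcomes
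that are optimal for a sender with commitment power. Such an outcome arises in
equilibrium if it is IC and deterministic, and only if it is IC and almost
everywhere deterministic.

This paper proves both theorems from the definitions. The main simplification is in
the second. TZ first show by contradiction that a nondeterministic outcome requires
the receiver to mix. They then reach another contradiction by breaking her ties in
the sender's favor and comparing the two outcomes state by state. I keep the
tie-breaking and drop the rest. Let $X$ be the sender's realized payoff and $Y$ his
expected payoff given the state. In equilibrium, neither exceeds what favorable
tie-breaking would give him, so
\[
  \E\max\{X,Y\}\le V^*,
\]
where $V^*$ is the commitment payoff. If the equilibrium attains $V^*$, then
$\E X=\E Y=V^*$. This forces $X=Y$, and so the state determines the action.

For the first theorem, whose original proof is already short, the saving is
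smaller. Necessity is the standard argument. For sufficiency, I hold the response to
each message at or below the lowest action that the target outcome assigns to a
state in that message. Deviations on and off the path then need no separate
treatment.

One correction is unavoidable. With a continuum of states, obedience places no
restriction on an action that is used only on a null set, and both sufficiency
claims are false if read state by state (Example~\ref{ex}). I prove them under a
condition on such actions that is also necessary, and that is vacuous when there
are finitely many states. Without the condition they hold up to a null set
(Proposition~\ref{prop}), so ex-ante payoffs are unaffected.

\subsubsection*{Related Literature}

The model and the two theorems are due to TZ, as are the ideas of using one message
per action and of breaking ties in the sender's favor. The message space comes from
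\citet{MR}. The commitment benchmark and the reduction to obedient recommendations
are as in \citet{KG}. Attributing an unexpected message to a single worst-case
state is a standard device; see \citet{SW} and \citet{HKP}.

Several recent papers contain relatives of the first theorem. \citet{STZ} prove a
version for closed messages on an interval. \citet{GT} characterize the equilibria
of finite disclosure games with arbitrary evidence by ordering types according to
their payoffs. \citet{WZ} characterize mediated outcomes, under a richness
condition on evidence, by the provability of the upper level sets of the sender's
payoff. I use such upper level sets as messages.

The closest relative of the second theorem is due to \citet{KL}, who study generic
finite cheap-talk games. Like TZ, they take two steps: the receiver does not mix at
the commitment payoff, and a pure receiver strategy leads to a partitional outcome.
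The inequality above does both at once. I am not aware of an earlier use of it for
this purpose.

\section{Model}

The game is that of TZ. The state space $\Theta$ is either finite or a compact
convex subset of $\mathbb{R}^n$. The prior $\mu_0$ has full support and, in the
second case, no atoms. The set $M$ of messages consists of the nonempty Borel
subsets of $\Theta$. Play has three stages.
\begin{enumerate}
  \item The sender (S) learns the state $\theta$, drawn from $\mu_0$.
  \item He sends a message $m\in M$ with $\theta\in m$.
  \item The receiver (R) sees $m$ and picks $j\in J=\{1,\dots,K\}$. Then S gets
  $v(j)$ and R gets $u(j,\theta)$, where $v$ is strictly increasing and $u$ is
  bounded and Borel.
\end{enumerate}

A strategy $\sigma$ of S assigns a finitely supported distribution over $M$ to each
state. A strategy of R is a map $\tau:M\to\Delta J$, and a belief system is a map
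$q:M\to\Delta\Theta$.\footnote{TZ leave the $\sigma$-algebra on $M$ implicit. I
require only that $\sigma$, $\tau$, and $q$ be measurable for some
$\sigma$-algebra on $M$, so that Bayes' rule and expected payoffs make sense. In
the equilibria constructed below, S uses finitely many messages, each on a Borel
set of states, so the power set of $M$ will do.}
Write $\bm\theta$, $\bm m$, and $\bm a$ for the random state, message, and action
generated by $(\mu_0,\sigma,\tau)$, and let $w(m):=\sum_j v(j)\tau(j\mid m)$ be S's
payoff from message $m$.

\begin{definition}
An \emph{equilibrium} is a triple $(\sigma,\tau,q)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
  \item If $\sigma(m\mid\theta)>0$, then $m$ maximizes $w$ among the messages
  containing $\theta$.
  \item If $\tau(j\mid m)>0$, then $j$ is a best response to the belief
  $q(\cdot\mid m)$.
  \item $q(\cdot\mid\bm m)$ is a regular conditional distribution of $\bm\theta$
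  given $\bm m$.
  \item For every $m$, the belief $q(\cdot\mid m)$ gives probability one to $m$.
\end{enumerate}
\end{definition}

An \emph{outcome} is a Borel map $\alpha:\Theta\to\Delta J$. It pays S
$v_\alpha(\theta):=\sum_j v(j)\alpha(j\mid\theta)$ in state $\theta$ and
$V_\alpha:=\int v_\alpha\dd\mu_0$ ex ante. A strategy pair \emph{induces} the
outcome $\alpha(j\mid\theta)=\sum_m\sigma(m\mid\theta)\tau(j\mid m)$, and an
\emph{equilibrium outcome} is one that an equilibrium induces at every state. An
outcome is \emph{deterministic} if in each state $\theta$ it gives probability one
to some action $f(\theta)$. I identify it with the Borel function $f$ and call the
sets $W_j:=\{\theta: f(\theta)=j\}$ its \emph{cells}.

\section{Equilibrium Analysis}

Let $\ell(\theta)$ be the lowest action that maximizes $u(\cdot,\theta)$. Since $J$
is finite, $\ell$ is Borel.

\begin{definition}
An outcome $\alpha$ is \emph{IC} if $v_\alpha(\theta)\ge v(\ell(\theta))$ for all
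$\theta$. It is \emph{obedient} if
\[
  \int\bigl(u(j,\theta)-u(k,\theta)\bigr)\,\alpha(j\mid\theta)\dd\mu_0(\theta)\ge0
  \qquad\text{for all } j,k\in J.
\]
\end{definition}

For a deterministic outcome $f$, IC reads $f\ge\ell$, and obedience says that $j$
is a best response to $\mu_0(\cdot\mid W_j)$ whenever $\mu_0(W_j)>0$. The next
condition covers the remaining cells. Put $U_j:=\{\theta: f(\theta)\ge j\}$.

\begin{definition}
A deterministic outcome is \emph{justifiable} if, for each nonempty cell $W_j$ with
$\mu_0(W_j)=0$, action $j$ is a best response to some belief concentrated on $U_j$.
\end{definition}

When $\Theta$ is finite there are no such cells, so every deterministic outcome is
justifiable.

\begin{theorem}[TZ, Theorem 1, corrected for null cells]\label{thm:eq}\leavevmode
\begin{enumerate}[label=(\alph*)]
  \item Equilibrium outcomes are IC and obedient.
  \item Every justifiable deterministic outcome that is IC and obedient is induced
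  by an equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
{[Part (a)]} Let an equilibrium induce $\alpha$. By (i),
\begin{equation}\label{eq:S}
  v_\alpha(\theta)\ge w(m)\quad\text{whenever }\theta\in m,
  \quad\text{with equality if }\sigma(m\mid\theta)>0.
\end{equation}
By (iv) and (ii), $w(\{\theta\})\ge v(\ell(\theta))$, so $\alpha$ is IC. For
obedience, let $D:=u(j,\cdot)-u(k,\cdot)$. Using only (iii) and then (ii),
\begin{equation}\label{eq:R}
  \int D(\theta)\,\alpha(j\mid\theta)\dd\mu_0
  =\E\bigl[\tau(j\mid\bm m)\,D(\bm\theta)\bigr]
  =\E\Bigl[\tau(j\mid\bm m)\int D\dd q(\cdot\mid\bm m)\Bigr]\ge0.
\end{equation}

{[Part (b)]} Call the outcome $f$, and let S send $U_{f(\theta)}$ in state
$\theta$. For $j\in f(\Theta)$ the minimum of $f$ on $U_j$ is $j$, so these
messages are distinct and $U_j$ is sent exactly on $W_j$. After $U_j$, let R play
$j$ and believe $\mu_0(\cdot\mid W_j)$, or hold a justifying belief if $W_j$ is
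null. After any other message $m$, let her be certain of a state $\theta_m$ that
minimizes $f$ on $m$, and play $\ell(\theta_m)$. Conditions (iii) and (iv) hold by
construction, and (ii) holds by obedience and justifiability. Since $\ell\le f$,
her action $r(m)$ after \emph{every} message satisfies
\begin{equation}\label{eq:min}
  r(m)\le\min_{\theta\in m}f(\theta).
\end{equation}
In state $\theta$, then, no available message leads to more than $f(\theta)$, and
the prescribed one leads to $f(\theta)$. So (i) holds and the outcome is $f$.
\end{proof}

TZ state part (b), and its counterpart for commitment outcomes, without
justifiability. The following example shows that some condition is needed in both.

\begin{example}\label{ex}
Let $\mu_0$ be uniform on $[0,1]$, $J=\{1,2\}$, $u(1,\cdot)\equiv1$, and
$u(2,\cdot)\equiv0$. Set $f(1)=2$ and $f(\theta)=1$ for $\theta<1$. Then $f$ is IC
because $\ell\equiv1$. An outcome is obedient exactly when it prescribes action~1
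almost everywhere, so $f$ is obedient and no obedient outcome pays S more ex ante.
But (ii) excludes action~2 after every message, so no equilibrium induces $f$.
\end{example}

The next result shows that the correction gives up nothing: it excludes only cases
in which the original claim is false, and even there the claim fails only on a null
set.

\begin{proposition}\label{prop}
Let $f$ be a deterministic outcome.
\begin{enumerate}[label=(\alph*)]
  \item If $f$ is an equilibrium outcome, then it is justifiable.
  \item If $f$ is IC and obedient, then it agrees $\mu_0$-almost everywhere with a
  deterministic equilibrium outcome.
\end{enumerate}
\end{proposition}

\begin{proof}
{[Part (a)]} Let $m$ be sent with positive probability in some state of $W_j$. Then
$\tau(j\mid m)=1$, so $w(m)=v(j)$, and \eqref{eq:S} gives $m\subseteq U_j$. By (ii)
and (iv), $q(\cdot\mid m)$ is the required belief.

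{[Part (b)]} Replace $f$ by $\ell$ on the union $Z$ of its null cells. The new
outcome is IC, and it is obedient because $\mu_0(Z)=0$. Cells of positive
probability lose no states, so each nonempty null cell of the new outcome lies in
$Z$. The point mass at any state of such a cell justifies its action. Now apply
Theorem~\ref{thm:eq}(b).
\end{proof}

\section{Value of Commitment}

The \emph{commitment payoff} $V^*$ is the supremum of $V_\alpha$ over obedient
outcomes. A \emph{commitment outcome} is an obedient outcome that attains it.

\begin{theorem}[TZ, Theorem 2, corrected for null cells]\label{thm:co}
Let $\alpha$ be a commitment outcome.
\begin{enumerate}[label=(\alph*)]
  \item If $\alpha$ is deterministic, justifiable, and IC, then an equilibrium
  induces it.
  \item If an equilibrium induces $\alpha$, then $\alpha$ is IC, and it is
  deterministic $\mu_0$-almost everywhere.
\end{enumerate}
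\end{theorem}

\begin{proof}
Theorem~\ref{thm:eq} gives part (a) and the IC claim in part (b). For the remaining
claim, let $(\sigma,\tau,q)$ be an equilibrium inducing $\alpha$, and let $b(m)$ be
the highest action in the support of $\tau(\cdot\mid m)$. Replacing $\tau$ by $b$
preserves (ii) and (iii), so $(\sigma,b)$ induces an obedient outcome by
\eqref{eq:R}. Let $X:=v(\bm a)$ and $Y:=v_\alpha(\bm\theta)$. Almost surely,
$Y=w(\bm m)$ by \eqref{eq:S}, so both $X$ and $Y$ are at most $v(b(\bm m))$. Hence
\begin{equation}\label{eq:max}
  \E\max\{X,Y\}\le\E\,v(b(\bm m))\le V^*.
\end{equation}
But $\E X=\E Y=V_\alpha=V^*$, so $X=\max\{X,Y\}=Y$ almost surely. As $v$ is
injective, $\bm a=v^{-1}(v_\alpha(\bm\theta))$ is almost surely a function of the
state.
\end{proof}

TZ announce their second result in terms of payoffs. In that form it needs no
correction.

\begin{corollary}
Some equilibrium pays S the commitment payoff if and only if some commitment outcome
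is deterministic and IC.
\end{corollary}

\begin{proof}
Proposition~\ref{prop}(b) gives the ``if'' direction. Conversely, an equilibrium
outcome that pays $V^*$ is a commitment outcome by Theorem~\ref{thm:eq}(a). By
Theorem~\ref{thm:co}(b) it is IC, and it is deterministic outside a Borel null set.
Prescribing action $K$ on that set preserves IC, obedience, and the ex-ante payoff.
\end{proof}

The derivation of \eqref{eq:max} did not use the optimality of $\alpha$. The same
proof therefore shows that randomness in an equilibrium outcome always leaves S
short of $V^*$, and it gives a lower bound on the shortfall.

\begin{corollary}
Every equilibrium outcome $\alpha$ satisfies
\[
  V^*-V_\alpha\;\ge\;\frac12\int\sum_{j\in J}\alpha(j\mid\theta)\,
  \bigl|v(j)-v_\alpha(\theta)\bigr|\dd\mu_0(\theta),
\]
and the constant $1/2$ cannot be increased.
\end{corollary}

\begin{proof}
Substitute $\max\{X,Y\}=\frac12(X+Y+|X-Y|)$ into \eqref{eq:max}. For the constant,
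take $K=2$, $v(1)=0$, $v(2)=1$, and $u\equiv0$. For each $p\in(0,1)$ there is an
equilibrium in which S always sends $\Theta$ and R plays action~2 with probability
$p$ after every message. The two sides are then $1-p$ and $p(1-p)$, whose ratio
tends to one as $p\to1$.
\end{proof}

\section{Conclusion}

Once each player's optimality condition is written down, the two main theorems of
TZ reduce to two inequalities. Inequality \eqref{eq:min} implements a deterministic
outcome by bounding the response to every message. Inequality \eqref{eq:max} shows
that an equilibrium can reach the commitment payoff only if the state almost surely
determines the action. Both arguments apply without change to finite and to
continuous state spaces.

\begin{thebibliography}{9}

\bibitem[Gieczewski and Titova(2026)]{GT}
Gieczewski, G., and M. Titova (2026). Coalition-Proof Disclosure.
arXiv:2610.15087.

\bibitem[Hagenbach et~al.(2014)]{HKP}
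Hagenbach, J., F. Koessler, and E. Perez-Richet (2014). Certifiable Pre-Play
Communication: Full Disclosure. \emph{Econometrica} 82(3), 1093--1131.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., and M. Gentzkow (2011). Bayesian Persuasion.
\emph{American Economic Review} 101(6), 2590--2615.

\bibitem[Kamenica and Lin(2025)]{KL}
Kamenica, E., and X. Lin (2025). Commitment and Randomization in Communication.
arXiv:2410.17503, version of November 2025.

\bibitem[Milgrom and Roberts(1986)]{MR}
Milgrom, P., and J. Roberts (1986). Relying on the Information of Interested
Parties. \emph{RAND Journal of Economics} 17(1), 18--32.

\bibitem[Seidmann and Winter(1997)]{SW}
Seidmann, D. J., and E. Winter (1997). Strategic Information Transmission with
Verifiable Messages. \emph{Econometrica} 65(1), 163--169.

\bibitem[Shishkin et~al.(2026)]{STZ}
Shishkin, D., M. Titova, and K. Zhang (2026). Withholding Verifiable Information.
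arXiv:2206.09918.

\bibitem[Titova and Zhang(2025)]{TZ}
Titova, M., and K. Zhang (2025). Persuasion with Verifiable Information.
arXiv:2510.08251.

\bibitem[Whitmeyer and Zhang(2026)]{WZ}
Whitmeyer, M., and K. Zhang (2026). Mediated Disclosure. arXiv:2610.36490.

\end{thebibliography}
\end{document}
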